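\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\e}{\epsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\eff}{{\rm eff}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Oscillatory perturbations of periodic structures: defect modes at arbitrary band edges in one and two dimensions}
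\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Q$ be a bounded periodic function on $\RR^d$, $d=1,2$, and let $q_\e$ be a localized potential which oscillates on the scale $\e$. We determine the eigenvalues of $-\Delta+Q+q_\e$ in the spectral gaps of $-\Delta+Q$, with no assumption on the band edges. For $d=1$ we raise the relative accuracy in the theorem of Duch\^ene, Vuki\'cevi\'c and Weinstein from $\e^{1/6}$ to the optimal $\e^2$. For $d=2$ we settle their conjecture that eigenvalues bifurcate from each lower band edge at a distance $\exp(-\alpha\e^{-2})$. Bifurcation always occurs. The lowest eigenvalue has the conjectured size if and only if the edge is nondegenerate; otherwise its distance from the edge is at least $c\e^8$. We construct a real-analytic $Q$ with a degenerate edge, for which the gap contains exactly one eigenvalue, at a distance asymptotic to $c\e^8$. The conjecture is therefore true for generic $Q$ and false in general.
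\end{abstract}

\section{Introduction}

Let $d\in\{1,2\}$, let $\Gamma\subset\RR^d$ be a lattice, and let $Q$ be bounded, real and $\Gamma$-periodic. The spectrum of
\[ H=-\Delta+Q \]
is made up of bands, between which there may be gaps. We study the eigenvalues created in the gaps by a localized potential $q_\e$ which oscillates on the scale $\e$ and whose amplitude need not be small.

For $d=1$, Duch\^ene, Vuki\'cevi\'c and Weinstein \cite[Theorem 3.2]{DVW} found an eigenvalue at a distance of order $\e^4$ below each lower band edge. They computed this distance and the eigenfunction with relative error $O(\e^\sigma)$, where $\sigma\le1/6$. For $d=2$ they conjectured that eigenvalues emerge from the lower band edges at a distance $\sim\exp(-\alpha\e^{-2})$, $\alpha>0$. Drouot \cite{Dr2} proved this for $Q\equiv0$. Here we obtain the optimal error for $d=1$, and we decide the conjecture for every $Q$ and every edge.

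\subsection{Discussion of results}

Let $(E_-,E_*)$ be a gap of $H$, possibly with $E_-=-\infty$, so that $E_*$ is a lower band edge. We call $E_*$ \emph{nondegenerate} if every band function which reaches $E_*$ at a point $k_0$ is at least $E_*+c|k-k_0|^2$ near $k_0$. Several bands and several points are allowed.

The general theorems are in Section~\ref{sec:main}. We first state them for the almost periodic two-scale potentials
\begin{equation}\label{twoscale}
q_\e(x)=\sum_{j\ne0}q_j(x)e^{i\omega_j\cdot x/\e},\qquad |\omega_j|\ge\theta,\quad |\omega_j-\omega_l|\ge\theta\ \ (j\ne l).
\end{equation}
Here $\theta>0$, $\omega_{-j}=-\omega_j$, $q_{-j}=\overline{q_j}$, the $q_j$ are not all zero, and $\sum_j\|q_j\|_{\rho,m}<\infty$ for all $\rho,m$, where $\|f\|_{\rho,m}=\sum_{|\beta|\le m}\sup_x\jx^\rho|\partial^\beta f(x)|$. Put
\begin{equation}\label{W}
W=\sum_j\frac{|q_j|^2}{|\omega_j|^2},\qquad W_1=-2\sum_j\frac{\omega_j\cdot\im(\overline{q_j}\nabla q_j)}{|\omega_j|^4}.
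\end{equation}
Suppose that $E_*$ is reached by one band at one point $k_*$, as it always is for $d=1$. We then write that band function as $E_*+\xi\cdot A\xi+O(|\xi|^3)$ with $\xi=k-k_*$, we let $u_*$ be the Bloch function at the edge, of mean square one, and we set
\[ B=\int W|u_*|^2,\qquad B_1=\int W_1|u_*|^2 .\]

\begin{Theorem}\label{thm:intro}
Let $Q\in W^{2,\infty}$ and let $q_\e$ be as in \eqref{twoscale}. For small $\e$, the spectrum of $H+q_\e$ in $(E_-,E_*)$ is a finite nonempty set of eigenvalues, all of which tend to $E_*$ as $\e\to0$. Let $E^\e$ be the lowest.
\begin{enumerate}
\item If $d=1$, then $E^\e$ is the only one, and it has an eigenfunction $\psi^\e$ such that
\[
E^\e=E_*-\frac{(\e^2B+\e^3B_1)^2}{4A}+O(\e^6),\qquad
\sup_x\Big|\psi^\e(x)-u_*(x)e^{-(\e^2B+\e^3B_1)|x|/(2A)}\Big|\le C\e^2 .
\]
\item If $d=2$ and $E_*$ is nondegenerate, then $\e^2\log(E_*-E^\e)\to-\alpha$ for an explicit $\alpha>0$. For an edge reached by one band at one point,
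\[ E_*-E^\e\asymp\exp\Big(-\frac{4\pi\sqrt{\det A}}{\e^2B+\e^3B_1}\Big). \]
\item If $d=2$ and $E_*$ is degenerate, then $E_*-E^\e\ge c\,\e^8$.
\item There is a real-analytic $Q$ on $\RR^2$ with a degenerate edge $E_*$ such that, for every $q_\e$ as above, $E^\e$ is the only eigenvalue in the gap and $\e^{-8}(E_*-E^\e)$ has a finite positive limit.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The bottom of the spectrum is always nondegenerate \cite{KS}. By a recent preprint of Tao and Yang \cite[Theorem 1.1]{TY}, so is every other edge, for $Q$ in a residual subset of $L^\infty(\RR^2/\Gamma)$. Theorem~\ref{thm:2d} below only requires $Q\in L^\infty$, so the conjecture holds for all these $Q$. Part 4 shows that it does not hold for every $Q$.
\end{Remark}

\begin{Remark}
For $Q\equiv0$, Drouot's formula is $E^\e=-\exp(-4\pi/(\e^2B+o(\e^2)))$. Part 2 sharpens it by locating the eigenvalue up to a bounded factor. It also shows that when $B_1\ne0$ the conjectured law holds only on the logarithmic scale.
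\end{Remark}

\subsection{Method of proof and relation to earlier work}

For $d=1$ and $Q\equiv0$, the eigenvalue of order $\e^4$ was found by Borisov and Gadyl'shin \cite{BG}, and the effective potential $-\e^2W$ was identified in \cite{DVW0}. For $Q\equiv 0$ and compactly supported two-scale potentials in odd dimensions, Drouot \cite{Dr1} obtained complete expansions and introduced the corrector $W_1$. Compactly supported two-scale perturbations of a periodic operator on the line are covered by Borisov \cite{B07}. The closest results on periodic backgrounds in the plane concern small perturbations; see Borisov \cite{B11} and Zelenko \cite{Z}.

Our proof combines two known devices. The first is a substitution $\psi=e^{-\phi}v$ which absorbs the oscillations; Duch\^ene and Raymond \cite{DR} use it on the line. We apply it with $\phi=(1-\Delta)^{-1}q_\e$, the function called $Q_\e$ in \cite{DVW}. It turns $q_\e$ into a form perturbation of size $\e^2$. The second is Simon's splitting of the Birman--Schwinger operator into a singular part of finite rank and a bounded part \cite{Si}. To carry out this splitting at an arbitrary edge, we combine the finiteness theorem of Filonov and Kachkovskiy \cite{FK} with the \L ojasiewicz inequality and unique continuation.

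Degenerate edges are known for magnetic operators \cite{Sh} and for discrete operators \cite[Section 7]{FK}. We know of no earlier example for $-\Delta+Q$. In ours, doubling the period brings two minima to the same quasi-momentum, and a small potential then couples them. Parnovski and Shterenberg \cite{PS} enlarged the period for the opposite purpose, to remove degeneracies.

\subsection{Outline of the paper}

Section~\ref{sec:back} describes the bands and the resolvent near an edge. The main results are stated in Section~\ref{sec:main}. Section~\ref{sec:tech} reduces the eigenvalue problem to a finite matrix. Sections~\ref{sec:all}--\ref{sec:2d} apply this reduction, and Section~\ref{sec:ex} constructs the degenerate edge. The appendices verify our hypotheses for the potentials of \cite{DVW} and for \eqref{twoscale}.

\subsection{Definitions and notation}

We write $\jx=(1+|x|^2)^{1/2}$ and $\widehat f(\xi)=\int e^{-i\xi\cdot x}f\,dx$. Inner products are linear in the second argument. The positive constants $c,C$ may depend on $Q$, on the gap and on the family $q_\e$, but not on $\e$ or on the energy $E$. The relation $a\asymp b$ means $cb\le a\le Cb$. We fix $E_\circ\in(E_-,E_*)$, taking $E_\circ=-\|Q\|_\infty-1$ if $E_-=-\infty$. Throughout,
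\[ \delta=E_*-E . \]

\section{Mathematical background}\label{sec:back}

\subsection{Floquet--Bloch theory near an edge}

Give $\TT=\RR^d/\Gamma$ the Haar probability measure, and let $H(k)=(-i\nabla+k)^2+Q$ act on $L^2(\TT)$. Quasi-momenta $k$ are taken modulo the dual lattice. The band functions are the ordered eigenvalues of $H(k)$.

\begin{Lemma}\label{lem:finite}
Each finite endpoint of a gap is an eigenvalue of $H(k)$ for only finitely many $k$. If $d=1$, then $E_*$ is reached at a single point $k_*$, where it is a simple eigenvalue. The corresponding band function is even in $\xi=k-k_*$ and equals $E_*+A\xi^2+O(\xi^4)$ with $A>0$.
\end{Lemma}

For $d=1$ this is classical \cite[Section XIII.16]{RS4}. For $d=2$ it follows from \cite[Theorem 2.1]{FK}, which states that for bounded $Q$ each band function attains its global minimum and maximum at finitely many points.

Let $k_\nu$ be the points at which $E_*$ is reached, let $m_\nu=\dim\ker(H(k_\nu)-E_*)$, and let $N=\sum_\nu m_\nu$. Fix a small $r>0$. For $\xi$ near the ball $|\xi|\le r$, analytic perturbation theory gives an orthonormal basis $p_{\nu,a}(\cdot;\xi)$, $1\le a\le m_\nu$, of the spectral subspace of $H(k_\nu+\xi)$ for the eigenvalues near $E_*$. It is real-analytic in $\xi$ with values in $H^2(\TT)$. Set
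\[ u_{\nu,a}(x;\xi)=e^{i(k_\nu+\xi)\cdot x}p_{\nu,a}(x;\xi), \]
and let $M_\nu(\xi)$ be the Hermitian matrix of $H(k_\nu+\xi)-E_*$ in this basis.

We have $M_\nu(0)=0$ and $M_\nu(\xi)>0$ for $0<|\xi|\le r$. Hence $M_\nu=M_\nu^{(2)}+O(|\xi|^3)$, where $M_\nu^{(2)}\ge0$ is homogeneous of degree two. The \L ojasiewicz inequality \cite[Theorem 6.4]{BM}, applied to the analytic function $\det M_\nu$ with its isolated zero, gives an integer $n$ such that
\begin{equation}\label{loj}
\|M_\nu(\xi)^{-1}\|\le C|\xi|^{-n},\qquad 0<|\xi|\le r .
\end{equation}

\begin{Definition}
The edge $E_*$ is nondegenerate if $M^{(2)}_\nu(\xi)$ is positive definite for all $\nu$ and all $\xi\neq0$.
\end{Definition}

This agrees with the definition in the introduction. The $N$ functions $u_{\nu,a}(\cdot;0)$ are linearly independent solutions of $Hu=E_*u$. They and their gradients are bounded, by elliptic regularity. We denote their span by $\cN_0$. Finally, put
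\begin{equation}\label{I}
I(\delta)=(2\pi)^{-d}\sum_\nu\int_{|\xi|<r}\tr\,(M_\nu(\xi)+\delta)^{-1}\,d\xi .
\end{equation}
Since $M_\nu(\xi)\le C|\xi|^2$ and $d\le2$, the continuous decreasing function $I$ tends to $\infty$ as $\delta\downarrow0$.

\subsection{The weighted resolvent}

Let $\rho>d$, $w=\jx^{-\rho}$ and $\cH=L^2(\RR^d;\CC^{1+d})$. Define $Jv=w^{1/2}(v,\nabla v)$. Then $J:H^1\to\cH$ and $J^*:\cH\to H^{-1}$ are bounded. For $E$ in the gap, let
\[ G(E)=J(H-E)^{-1}J^* . \]
The spectral theorem gives $\|G(E)\|\le C/\delta$ on $[E_\circ,E_*)$.

Define $U_\nu(\xi):\CC^{m_\nu}\to\cH$ by $U_\nu(\xi)z=J\sum_az_au_{\nu,a}(\cdot;\xi)$. The Bloch decomposition yields
\begin{equation}\label{bloch}
G(E)=(2\pi)^{-d}\sum_\nu\int_{|\xi|<r}U_\nu(\xi)\,(M_\nu(\xi)+\delta)^{-1}\,U_\nu(\xi)^*\,d\xi+JR(E)J^* .
\end{equation}
Here $R(E)$ is the resolvent restricted to the remaining Bloch modes. Their energies stay away from $[E_\circ,E_*]$, so $R(E):H^{-1}\to H^1$ is uniformly bounded on that interval.

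Let $l\ge0$ be an integer and let $0<\gamma\le1$. The remainder after the Taylor polynomial of degree $l$ of $e^{i\xi\cdot x}$ is $O(|\xi\cdot x|^{l+\gamma})$. Thus the Taylor polynomial $U_\nu^{[l]}$ of degree $l$ of $U_\nu$ satisfies
\begin{equation}\label{taylor}
\|U_\nu(\xi)-U^{[l]}_\nu(\xi)\|\le C|\xi|^{l+\gamma}\qquad\text{if }\rho>d+2(l+\gamma).
\end{equation}

\section{Bifurcation of defect states; main results}\label{sec:main}

Let $Q\in L^\infty$. Let $q_\e\in L^1\cap L^\infty$ be real, with no uniform bound on these norms, and put
\[ \phi_\e=(1-\Delta)^{-1}q_\e . \]
We use two hypotheses.
\begin{itemize}
\item[(H1)] For some $\rho>d$, \ $|\phi_\e(x)|+|\nabla\phi_\e(x)|^2\le C\e^2\jx^{-\rho}$.
\item[(H2)] As $\e\to0$, \ $\e^{-2}\phi_\e\to0$ and $\e^{-2}|\nabla\phi_\e|^2\to W\not\equiv0$ in the sense of distributions.
\end{itemize}
Together they give $0\le W\le Cw$. Let $\mu_1(E)\ge\mu_2(E)\ge\dots\ge0$ be the upper min--max values of the compact operator
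\[ \mathcal K(E)=W^{1/2}(H-E)^{-1}W^{1/2}. \]
They are nondecreasing in $E$. Let $N_*$ be the number of indices $j$ such that $\mu_j(E)\to\infty$ as $E\uparrow E_*$. Eigenvalues are counted with multiplicity.

\begin{Theorem}[Arbitrary edges]\label{thm:all}
Assume (H1) and (H2), and let $\e$ be small.
\begin{enumerate}
\item $H+q_\e$ has spectrum in $[E_\circ,E_*)$. Its lowest point there is an isolated eigenvalue $E_1^\e$, and
\[ \e^2\mu_1(E_1^\e)\to1,\qquad I(E_*-E_1^\e)\asymp\e^{-2}. \]
\item There is $\rho_0$, depending only on $Q$ and the gap, such that the following holds if $\rho>\rho_0$. The number $N_*$ is finite, and the spectrum of $H+q_\e$ in the whole gap $(E_-,E_*)$ consists of exactly $N_*$ eigenvalues $E_1^\e\le\dots\le E^\e_{N_*}$. Each satisfies $E_j^\e\to E_*$ and $\e^2\mu_j(E_j^\e)\to1$. In particular, nothing bifurcates from $E_-$.
\end{enumerate}
\end{Theorem}

The finer asymptotics involve the Hermitian coupling matrix
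\begin{equation}\label{B}
\mathsf B_\e=\Big(\int q_\e(\phi_\e-1)\,\overline{u_a}\,u_b\,dx\Big)_{a,b=1}^N ,
\end{equation}
where $u_1,\dots,u_N$ are the functions $u_{\nu,a}(\cdot;0)$. For $d=1$ it is a number, which we denote by $b_\e$.

\begin{Theorem}[One dimension]\label{thm:1d}
Let $d=1$ and $0<\gamma\le1$. Assume (H1) with $\rho>1+2\gamma$, and assume $b_\e\ge c\e^2$. For small $\e$, the lowest point of $\spec(H+q_\e)$ in $[E_\circ,E_*)$ is a simple eigenvalue $E^\e$, with an eigenfunction $\psi^\e$ such that
\begin{equation}\label{1d}
\sqrt{E_*-E^\e}=\frac{b_\e}{2\sqrt A}+O(\e^{2+2\gamma}),\qquad
\sup_x\Big|\psi^\e(x)-u_*(x)e^{-b_\e|x|/(2A)}\Big|\le C\e^{2\gamma}.
\end{equation}
Any other spectrum in $[E_\circ,E_*)$ lies within $o(\e^4)$ of $E_*$, and there is none if $\gamma=1$. Neither remainder in \eqref{1d} can be improved when $\gamma=1$, even for $Q\equiv0$ and smooth compactly supported two-scale potentials.
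\end{Theorem}

\begin{Corollary}\label{cor}
Let $d=1$ and $Q\in W^{2,\infty}$. Suppose that, for some $B,\sigma_\eff>0$,
\[
|q_\e|\le C\jx^{-5},\qquad \|\widehat{q_\e}\|_{L^2(|\xi|\le1/\e)}\le C\e^6,\qquad \Big|\e^{-2}\int|u_*|^2q_\e\phi_\e-B\Big|\le C\e^{\sigma_\eff}.
\]
Then for small $\e$ there is exactly one eigenvalue in $[E_\circ,E_*)$, and with $\sigma=\min\{2,\sigma_\eff\}$,
\[
E^\e=E_*-\frac{\e^4B^2}{4A}+O(\e^{4+\sigma}),\qquad \sup_x\Big|\psi^\e(x)-u_*(x)e^{-\e^2B|x|/(2A)}\Big|\le C\e^\sigma .
\]
\end{Corollary}

\begin{Remark}
Theorem 3.2 of \cite{DVW} gives these estimates with $\sigma=\min\{1/6,\sigma_\eff\}$, for $Q\in W^{4,\infty}$. Its hypotheses (H1$'$b) and (H2$'$) give our second and third conditions. Spatial localization is required there only in words, but a uniform condition of this kind is needed. Indeed, the displayed hypotheses of that theorem are unchanged when $q_\e$ is translated by $n_\e$ periods, while the eigenfunction estimate is destroyed if $n_\e\gg\e^{-2}$.
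\end{Remark}

At a nondegenerate edge in the plane, define the positive definite matrix
\[ \mathsf D=\bigoplus_\nu\frac1{8\pi^2}\int_{S^1}M^{(2)}_\nu(\vartheta)^{-1}\,d\vartheta . \]
If $N=1$, then $\mathsf D=1/(4\pi\sqrt{\det A})$.

\begin{Theorem}[Two dimensions]\label{thm:2d}
Let $d=2$, assume (H1) and (H2), and let $\e$ be small.
\begin{enumerate}
\item If $E_*$ is nondegenerate, the spectrum of $H+q_\e$ in $[E_\circ,E_*)$ consists of exactly $N$ eigenvalues $E_1^\e\le\dots\le E_N^\e$, and
\[ E_*-E_j^\e\asymp\exp(-1/b_j^\e), \]
where $b_1^\e\ge\dots\ge b_N^\e$ are the eigenvalues of $\mathsf D^{1/2}\mathsf B_\e\mathsf D^{1/2}$. Moreover $\e^{-2}b_j^\e\to1/\alpha_j$, where the $1/\alpha_j>0$ are the eigenvalues of $\mathsf D^{1/2}\big(\int W\overline{u_a}u_b\big)\mathsf D^{1/2}$.
\item If $E_*$ is degenerate, then $E_*-E_1^\e\ge c\,\e^8$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[A degenerate edge]\label{thm:ex}
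There is a real-analytic periodic $Q$ on $\RR^2$ with a finite gap $(E_-,E_*)$ such that $E_*$ is reached by one band, at $k=0$ only. In suitable orthonormal coordinates $k=(s,t)$, this band function is
\begin{equation}\label{quartic}
E_*+as^2+bt^4+o(s^2+t^4),\qquad a,b>0 .
\end{equation}
Assume (H1), with $\rho$ large enough, and (H2). For small $\e$ the gap contains exactly one eigenvalue $E^\e$ of $H+q_\e$, and
\[
\lim_{\e\to0}\frac{E_*-E^\e}{\e^8}=\Big(C_*\int W|u_*|^2\Big)^4,\qquad C_*=\frac1{4\pi^2}\int_{\RR^2}\frac{ds\,dt}{1+as^2+bt^4}.
\]
\end{Theorem}

\section{Key technical results}\label{sec:tech}

In this section we assume (H1), and we write $\phi$ and $q$ for $\phi_\e$ and $q_\e$.

\subsection{The singular part of the resolvent}

Call a finite-dimensional space $\cN\subset H^2_{\rm loc}$ \emph{admissible} if $J\cN\subset\cH$ and $H-E_*$ maps $\cN$ into itself nilpotently. The space $\cN_0$ is admissible. Given a basis $(u_a)$ of $\cN$, put $Uz=J\sum_az_au_a$. For $\cN_0$ we always use the basis in \eqref{B}.

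\begin{Lemma}\label{lem:split}
In each of the following cases we have, for $E\in[E_\circ,E_*)$,
\begin{equation}\label{split}
G(E)=U\Lambda(E)U^*+G_r(E),
\end{equation}
where $\cN$ is admissible and $\Lambda(E)$ is a positive definite matrix, smooth in $E$.
\begin{enumerate}
\item[(a)] For any $\rho>d$: \ $\cN=\cN_0$, $\tr\Lambda=I(\delta)$, and $\|G_r\|\le\eta I(\delta)+C_\eta$ for every $\eta>0$.
\item[(b)] For $\rho>d+2n$, with $n$ as in \eqref{loj}: \ $\|G_r\|\le C$.
\item[(c)] For $d=1$, $0<\gamma\le1$, $\rho>1+2\gamma$: \ $\cN=\cN_0$, $\Lambda=1/(2\sqrt{A\delta})$, and $\|G_r\|\le C\delta^{(\gamma-1)/2}$.
\item[(d)] For $d=2$, $\rho>2$, $E_*$ nondegenerate: \ $\cN=\cN_0$, $\Lambda=\log(2+1/\delta)\,\mathsf D$, and $\|G_r\|\le C$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Replace $U_\nu(\xi)$ by $U_\nu(0)$ in \eqref{bloch}. This gives
\begin{equation}\label{Lam}
\Lambda=\bigoplus_\nu(2\pi)^{-d}\int_{|\xi|<r}(M_\nu+\delta)^{-1}d\xi .
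\end{equation}
By \eqref{taylor}, whenever $0<\gamma\le1$ and $\rho>d+2\gamma$,
\begin{equation}\label{rem}
\|G_r\|\le C+C\sum_\nu\int_{|\xi|<r}|\xi|^\gamma\tr\,(M_\nu+\delta)^{-1}d\xi .
\end{equation}
Now split the integral at a small radius, outside which $M_\nu^{-1}$ is bounded.

(b) Let $\cN$ be spanned by the Taylor coefficients in $\xi$, of order less than $n$, of all the $u_{\nu,a}(x;\xi)$. Expand the identity
\[ (H-E_*)u_{\nu,a}(\cdot;\xi)=\sum_bu_{\nu,b}(\cdot;\xi)\,M_\nu(\xi)_{ba} \]
in powers of $\xi$. Since $M_\nu(0)=0$, the operator $H-E_*$ sends each coefficient to a combination of coefficients of lower order. So $\cN$ is admissible.

Write $U_\nu^{[n-1]}(\xi)=UP_\nu(\xi)$ with a matrix polynomial $P_\nu$. By \eqref{loj} and \eqref{taylor}, replacing $U_\nu$ by $UP_\nu$ in \eqref{bloch} changes the integrand by $O(1)$. We may therefore take
\[ \Lambda=1+(2\pi)^{-d}\sum_\nu\int_{|\xi|<r}P_\nu(M_\nu+\delta)^{-1}P_\nu^*\,d\xi . \]

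(c) By Lemma~\ref{lem:finite}, $(M+\delta)^{-1}=(A\xi^2+\delta)^{-1}+O(1)$, so \eqref{Lam} equals $1/(2\sqrt{A\delta})+O(1)$. For $\gamma<1$, the right side of \eqref{rem} is $O(\delta^{(\gamma-1)/2})$. For $\gamma=1$, choose $\gamma'\in(0,1)$ with $\rho>3+2\gamma'$. By \eqref{taylor}, the numerator $U_\nu(\xi)U_\nu(\xi)^*$ in \eqref{bloch} is its value at $0$, plus a term linear in $\xi$, plus $O(|\xi|^{1+\gamma'})$. The linear term integrates to zero because $M$ is even. The last term contributes $O(1)$.

(d) The right side of \eqref{rem} is bounded, since $M_\nu\ge c|\xi|^2$. Also $(M_\nu+\delta)^{-1}-(M^{(2)}_\nu+\delta)^{-1}=O(|\xi|^{-1})$, which is integrable. Finally, for $\vartheta\in S^1$,
\[ \int_0^r\big(s^2M^{(2)}_\nu(\vartheta)+\delta\big)^{-1}s\,ds=\tfrac12\log(2+1/\delta)\,M^{(2)}_\nu(\vartheta)^{-1}+O(1). \]
Hence \eqref{Lam} equals $\log(2+1/\delta)\mathsf D+O(1)$.
\end{proof}

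\subsection{Removal of the oscillations}

Let $T_E$ be the operator of multiplication on $\cH$ by the real diagonal matrix
\[
w^{-1}\diag\Big((e^{-2\phi}-1)(Q-E)+e^{-2\phi}(\phi-|\nabla\phi|^2),\ \ (e^{-2\phi}-1)\,\mathrm{Id}_d\Big).
\]
By (H1), $\|T_E\|+\|\partial_ET_E\|\le C\e^2$ for $E$ in bounded sets.

\begin{Lemma}\label{lem:gauge}
As maps from $H^1$ to $H^{-1}$,
\[ e^{-\phi}(H+q-E)e^{-\phi}=H-E+J^*T_EJ . \]
Moreover $H+q\ge-\|Q\|_\infty-C\e^2$.
\end{Lemma}

\begin{proof}
Multiplication by $e^{-\phi}$ is an automorphism of $H^1$. For $\psi=e^{-\phi}v$, using $q=\phi-\Delta\phi$, we find
\begin{align*}
\int|\nabla\psi|^2&=\int e^{-2\phi}\big(|\nabla v|^2-\nabla\phi\cdot\nabla|v|^2+|\nabla\phi|^2|v|^2\big),\\
\int q|\psi|^2&=\int e^{-2\phi}\big(\phi|v|^2+\nabla\phi\cdot\nabla|v|^2-2|\nabla\phi|^2|v|^2\big).
\end{align*}
The quadratic form of $H+q-E$ at $\psi$ is therefore $\int e^{-2\phi}\big(|\nabla v|^2+(Q-E+\phi-|\nabla\phi|^2)|v|^2\big)$. Both assertions follow.
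\end{proof}

\begin{Lemma}\label{lem:coupling}
\begin{enumerate}
\item For $\cN=\cN_0$, \ $-U^*T_{E_*}U=\mathsf B_\e+O(\e^4)$.
\item Assume (H2) and let $\cN$ be admissible. Then $-\e^{-2}U^*T_{E_*}U$ converges to the matrix $\mathsf W=\big(\int W\overline{u_a}u_b\big)$, which is positive definite.
\end{enumerate}
\end{Lemma}

\begin{proof}
By polarization it suffices to compute quadratic forms. For $u\in\cN$, (H1) gives
\begin{equation}\label{Tuu}
\langle Ju,T_{E_*}Ju\rangle=\int\Big(-2\phi\big(|\nabla u|^2+(Q-E_*)|u|^2\big)+(\phi-|\nabla\phi|^2)|u|^2\Big)+O(\e^4).
\end{equation}
If $u\in\cN_0$, then $2(|\nabla u|^2+(Q-E_*)|u|^2)=\Delta|u|^2$, and this function is bounded. The terms linear in $\phi$ thus sum to $\int\phi\,(1-\Delta)|u|^2=\int q|u|^2$. Also
\[ \int q\phi|u|^2=\int(|\nabla\phi|^2+\phi^2)|u|^2-\frac12\int\phi^2\Delta|u|^2=\int|\nabla\phi|^2|u|^2+O(\e^4). \]
This proves part 1.

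By (H1) and density, the limits in (H2) hold against every function $h$ with $wh\in L^1$. The convergence in part 2 then follows from \eqref{Tuu}.

For positivity, let $\mathcal Z$ be the space of $u\in\cN$ which vanish almost everywhere on $\{W>0\}$. The Laplacian of an $H^2_{\rm loc}$ function vanishes almost everywhere on its zero set, so $H-E_*$ preserves $\mathcal Z$. If $\mathcal Z\ne\{0\}$, nilpotency gives a nonzero $u\in\mathcal Z$ with $Hu=E_*u$. But for bounded $Q$ a nonzero solution cannot vanish on a set of positive measure. For $d=1$ this is uniqueness for the ODE. For $d=2$ the solution would have a zero of infinite order \cite{dFG}, contrary to strong unique continuation \cite{Ar}.
\end{proof}

\subsection{Reduction to a matrix}

Fix one of the decompositions \eqref{split}. Let $\mathcal I\subset[E_\circ,E_*)$ be an interval containing $E_\circ$ on which $\|G_r\|\le g$. Both $\mathcal I$ and $g\ge1$ may depend on $\e$, and we assume $\e^2g\to0$. For small $\e$ and $E\in\mathcal I$ we can define the Hermitian matrix
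\[ \mathsf S(E)=-U^*T_E(1+G_rT_E)^{-1}U . \]
It satisfies
\begin{equation}\label{S}
\mathsf S(E)=-U^*T_{E_*}U+O(\e^2\delta+\e^4g).
\end{equation}
Let $\beta_1(E)\ge\beta_2(E)\ge\dots$ be the eigenvalues of $\Lambda^{1/2}\mathsf S\Lambda^{1/2}$.

\begin{Proposition}\label{prop:red}
For small $\e$ the following hold.
\begin{enumerate}
\item The spectrum of $H+q$ in $\mathcal I$ consists of isolated eigenvalues, all within $C\e^2$ of $E_*$.
\item For $E\in\mathcal I$, the number of eigenvalues in $[E_\circ,E)$ is $\#\{j:\beta_j(E)>1\}$. If the $j$-th eigenvalue $E_j$ is interior to $\mathcal I$, then $\beta_j(E_j)=1$.
\item If $z\ne0$ and $\mathsf S(E)z=\Lambda(E)^{-1}z$, then $e^{-\phi}(H-E)^{-1}J^*f$ is an eigenfunction with eigenvalue $E$, for some $f\in\cH$ with $U^*f=\Lambda^{-1}z$ and $\|f\|\le C\e^2|z|$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Write $T=T_E$ and $F(E)=\Lambda^{-1}-\mathsf S$. Recall that $1+XY$ and $1+YX$ are invertible together, and have kernels of equal dimension. By Lemma~\ref{lem:gauge}, $H+q-E$ is thus invertible exactly when $1+GT$ is. Since $\|GT\|\le C\e^2/\delta$, this is the case unless $\delta\le C\e^2$. Next,
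\[ 1+GT=(1+G_rT)\big(1+(1+G_rT)^{-1}U\Lambda U^*T\big). \]
The last factor is invertible exactly when $1-\Lambda\mathsf S=\Lambda F$ is. Hence $E\in\spec(H+q)$ if and only if $F(E)$ is singular, and the multiplicity of $E$ is $\dim\ker F(E)$.

Let $0\ne z\in\ker F(E)$, and set
\[ y=(1+G_rT)^{-1}Uz,\qquad f=-Ty,\qquad v=(H-E)^{-1}J^*f . \]
Then $U^*f=\mathsf Sz=\Lambda^{-1}z$, and so $y=Uz+G_rf=Gf=Jv$. It follows that $(H-E+J^*TJ)v=0$. Also $v\neq0$, since otherwise $f=0$ and $z=0$. This proves part 3.

Let $\widetilde T=T(1+G_rT)^{-1}$, and denote $E$-derivatives by primes. Then
\[ \widetilde T'=(1+TG_r)^{-1}T'(1+G_rT)^{-1}-\widetilde TG_r'\widetilde T . \]
For $z$ as above we obtain
\begin{align*}
\langle z,F'z\rangle&=-\langle f,U\Lambda'U^*f\rangle-\langle f,G_r'f\rangle+\langle y,T'y\rangle=-\langle f,G'f\rangle+\langle Jv,T'Jv\rangle\\
&=-\|v\|^2-\int(e^{-2\phi}-1)|v|^2=-\|e^{-\phi}v\|^2<0 .
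\end{align*}
So $F'$ is negative definite on $\ker F$. By first-order perturbation theory, the energies at which $F$ is singular are isolated, and at each of them $\dim\ker F$ eigenvalues of $F$ pass from positive to negative.

We have $F(E_\circ)>0$, because $\mathsf S=O(\e^2)$. The number of eigenvalues of $H+q$ in $[E_\circ,E)$ therefore equals the number of negative eigenvalues of $F(E)$. This is $\#\{j:\beta_j(E)>1\}$. Finally, this count gives $\beta_j(E_j)\le1$ and $\beta_j(E)>1$ for $E>E_j$, so $\beta_j(E_j)=1$ by continuity.
\end{proof}

\section{Proof of Theorem~\ref{thm:all}; bifurcation from an arbitrary edge}\label{sec:all}

Let $\lambda_1(E)\ge\lambda_2(E)\ge\dots$ be the eigenvalues of $\Lambda^{1/2}\mathsf W\Lambda^{1/2}$, followed by zeros. The map $Z:\cH\to L^2$, $Z(f_0,\dots,f_d)=(W/w)^{1/2}f_0$, is bounded. It satisfies $\mathcal K=ZGZ^*$ and $(ZU)^*ZU=\mathsf W$. By \eqref{split} and the min--max principle,
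\begin{equation}\label{mu}
|\mu_j(E)-\lambda_j(E)|\le C\|G_r(E)\| .
\end{equation}
By \eqref{S} and Lemma~\ref{lem:coupling}, $\mathsf S$ lies between $(1-o(1))\e^2\mathsf W$ and $(1+o(1))\e^2\mathsf W$ as $\e,\delta\to0$ with $E\in\mathcal I$. For $j\le\dim\cN$ this gives
\begin{equation}\label{beta}
\beta_j(E)=(1+o(1))\,\e^2\lambda_j(E).
\end{equation}

\emph{Part 1.} Use Lemma~\ref{lem:split}(a), for which $\lambda_1\asymp I(\delta)$. Given $K>0$, define $\delta_\e\to0$ by $I(\delta_\e)=K\e^{-2}$, and take $\mathcal I=[E_\circ,E_*-\delta_\e]$. We may take $g=o(\e^{-2})$. If $K$ is a large constant, \eqref{beta} gives $\beta_1(E_*-\delta_\e)>1$. By Proposition~\ref{prop:red} there is a lowest eigenvalue $E_1^\e$, interior to $\mathcal I$, and $\beta_1(E_1^\e)=1$. Hence $\e^2\lambda_1(E_1^\e)\to1$. This gives $I(E_*-E_1^\e)\asymp\e^{-2}$, and \eqref{mu} gives $\e^2\mu_1(E_1^\e)\to1$.

\emph{Part 2, the interval $[E_\circ,E_*)$.} Use Lemma~\ref{lem:split}(b), with $\mathcal I=[E_\circ,E_*)$ and $g=C$. By \eqref{mu}, $N_*\le\dim\cN$. For $j\le \dim\cN$, uniformly in $0<\delta\le C\e^2$,
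\[ \beta_j(E)=(1+o(1))\,\e^2\big(\mu_j(E)+O(1)\big). \]
Fix a small $\e$ and let $E\uparrow E_*$. Then $\beta_j\to\infty$ for $j\le N_*$, while $\beta_j<1$ for $j>N_*$. Proposition~\ref{prop:red} gives exactly $N_*$ eigenvalues, and $\beta_j(E_j^\e)=1$ gives their asymptotics.

\emph{Part 2, the interval $(E_-,E_\circ]$.} If $E_-=-\infty$, there is no spectrum here by Lemma~\ref{lem:gauge}. Otherwise, repeat the construction of Section~\ref{sec:back} and Lemma~\ref{lem:split}(b) at $E_-$, increasing $\rho_0$ if necessary. The matrices $M_\nu$ are now nonpositive. Thus, on $(E_-,E_\circ]$,
\[ G=-U\Lambda U^*+G_r,\qquad \Lambda>0,\quad\|G_r\|\le C, \]
for a space $\cN$ on which $H-E_-$ is nilpotent.

By the first paragraph of the proof of Proposition~\ref{prop:red}, a point $E$ of the spectrum must satisfy $E-E_-\le C\e^2$ and must make $-\Lambda^{-1}-\mathsf S(E)$ singular. For such $E$, \eqref{S} and Lemma~\ref{lem:coupling}, with $E_-$ in place of $E_*$, give $\mathsf S(E)=\e^2(\mathsf W+o(1))>0$. The matrix $-\Lambda^{-1}-\mathsf S$ is then negative definite, so there is no such $E$. \qed

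\section{Proof of Theorem~\ref{thm:1d}; edge bifurcation on the line}\label{sec:1d}

\subsection{The eigenvalue}

Use Lemma~\ref{lem:split}(c). For a small constant $\eta>0$, take $\mathcal I=[E_\circ,E_*-\eta\e^4]$ and $g=C_\eta\e^{2\gamma-2}$. If $\gamma=1$, take instead $\mathcal I=[E_\circ,E_*)$ and $g=C$. By \eqref{S} and Lemma~\ref{lem:coupling}, $b_\e\asymp\e^2$ and
\[ \beta_1(E)=\frac{b_\e+O(\e^{2+2\gamma})}{2\sqrt{A\delta}}\qquad\text{for }E\in\mathcal I,\ \delta\le C\e^2 . \]
This exceeds $1$ at $\delta=\eta\e^4$. Since $N=1$, Proposition~\ref{prop:red} gives exactly one eigenvalue in $\mathcal I$. The equation $\beta_1=1$ is the first formula in \eqref{1d}. As $\eta$ is arbitrarily small, the assertion about other spectrum also follows.

\subsection{The eigenfunction}

Take $E=E^\e$, so that $\delta\asymp\e^4$ and $\Lambda^{-1}\asymp\e^2$. Apply Proposition~\ref{prop:red}(3) with $z=1$. We get $\psi^\e=e^{-\phi}v$, where, omitting the indices $\nu,a$,
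\[ v(x)=\frac1{2\pi}\int_{-r}^r\frac{e^{i\xi x}\,h(x,\xi)}{M(\xi)+\delta}\,d\xi+R(E)J^*f,\qquad h(x,\xi)=e^{ik_*x}p(x;\xi)\,U(\xi)^*f . \]
The term $R(E)J^*f$ is $O(\e^2)$ in $H^1$, hence in $L^\infty$. Since $h=O(\e^2)$, we can also replace $M(\xi)$ by $A\xi^2$ at a cost $O(\e^2)$. Note that $h(x,0)=\Lambda^{-1}u_*(x)$.

If $\gamma<1$, then \eqref{taylor} gives $h(x,\xi)-h(x,0)=O(\e^2|\xi|^\gamma)$. This contributes $O(\e^2\delta^{(\gamma-1)/2})=O(\e^{2\gamma})$ to $v$.

If $\gamma=1$, then $h(x,\xi)-h(x,0)=\xi h_1(x)+O(\e^2|\xi|^{1+\gamma'})$, with $\|h_1\|_\infty\le C\e^2$ and $\gamma'>0$. This contributes $O(\e^2)$, because
\[ \int_{-r}^r\frac{\xi e^{i\xi x}}{A\xi^2+\delta}\,d\xi=2i\int_0^r\frac{\xi^2}{A\xi^2+\delta}\,\frac{\sin\xi x}{\xi}\,d\xi \]
is bounded uniformly in $x$ and $\delta$, by the second mean value theorem.

In both cases, extending the remaining integral to $\RR$ costs $O(\e^2)$. With $\kappa=\sqrt{\delta/A}$, we obtain
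\[ v(x)=\frac{\Lambda^{-1}u_*(x)}{2\pi}\int_\RR\frac{e^{i\xi x}\,d\xi}{A\xi^2+\delta}+O(\e^{2\gamma})=u_*(x)e^{-\kappa|x|}+O(\e^{2\gamma}). \]
Now $e^{-\phi}=1+O(\e^2)$ and $\kappa=(1+O(\e^{2\gamma}))\,b_\e/(2A)$. The second formula in \eqref{1d} follows from $\sup_x|e^{-\kappa|x|}-e^{-\kappa'|x|}|\le|\kappa-\kappa'|/\min\{\kappa,\kappa'\}$.

\subsection{Optimality}

Let $Q\equiv0$, let $0\ne a\in C_c^\infty(\RR;\RR)$, and put $q_\e=a(x)\cos(x/\e)$ and $\widetilde q_\e(x)=4q_\e(2x)$. By Appendix~\ref{app:two}, both families satisfy our hypotheses with $\gamma=1$. By scaling, $\sqrt{-\widetilde E^\e}=2\sqrt{-E^\e}$. On the other hand, Plancherel's formula gives
\[ \widetilde b_\e-2b_\e=\frac3{4\pi}\int\frac{|\widehat{q_\e}(\xi)|^2\,d\xi}{(1+\xi^2)(\frac14+\xi^2)}\asymp\e^4 . \]
The first remainder in \eqref{1d} therefore cannot be $o(\e^4)$ for both families.

For the second, choose $\chi\in C_c^\infty(\RR\setminus\{0\})$ with $\int a\chi\ne0$. Test the equation $(\psi^\e)''=(q_\e-E^\e)\psi^\e$ against $\chi(x)\cos(x/\e)$. The right side tends to $\frac12\int a\chi$. After two integrations by parts, the left side is at most $C\e^{-2}\|\psi^\e-e^{-b_\e|x|/2}\|_\infty+o(1)$ in modulus. So this norm is at least $c\e^2$. \qed

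\section{Proof of Theorem~\ref{thm:2d}; edge bifurcation in the plane}\label{sec:2d}

\subsection{Nondegenerate edges}

Lemma~\ref{lem:coupling} gives $\e^{-2}\mathsf B_\e\to\mathsf W>0$, which is the assertion about $\e^{-2}b_j^\e$. Use Lemma~\ref{lem:split}(d) with $\mathcal I=[E_\circ,E_*)$. By \eqref{S}, for $\delta\le C\e^2$,
\[ \beta_j(E)=\log(2+1/\delta)\,\big(b_j^\e+O(\e^4)\big),\qquad 1\le j\le N . \]
All of these tend to $\infty$ as $\delta\downarrow0$, so there are exactly $N$ eigenvalues. At the $j$-th one, $\beta_j=1$. Since $b_j^\e\asymp\e^2$, this gives $\log(1/\delta)=1/b_j^\e+O(1)$.

\subsection{Degenerate edges}

There are $\nu$, a unit vector $e\in\RR^2$ and a unit vector $z\in\CC^{m_\nu}$ with $M^{(2)}_\nu(e)z=0$. Write $\xi=se^\perp+te$, and consider the nonnegative analytic function $h(\xi)=\langle z,M_\nu(\xi)z\rangle$.

Its quadratic part is nonnegative and vanishes at $e$, so it is a multiple of $s^2$. The coefficient of $t^3$ then vanishes, because $h(te)\ge0$. Every other monomial of degree at least three is $O(s^2+t^4)$ near $0$. Thus $h\le C(s^2+t^4)$.

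It follows that $\tr(M_\nu+\delta)^{-1}\ge(h+\delta)^{-1}\ge c/\delta$ on the box $|s|\le\delta^{1/2}$, $|t|\le\delta^{1/4}$. Hence $I(\delta)\ge c\delta^{-1/4}$ for small $\delta$. Theorem~\ref{thm:all} gives $I(E_*-E_1^\e)\le C\e^{-2}$, and so $E_*-E_1^\e\ge c\e^8$. \qed

\section{Proof of Theorem~\ref{thm:ex}; construction of a degenerate edge}\label{sec:ex}

\subsection{A separable operator with a double edge}

Let $\sn$ and $\dn$ be the Jacobi elliptic functions with parameter (squared modulus) $3/4$, and let $L$ be the minimal real period of $\dn$. The Lam\'e operator
\[ h=-\partial_x^2+\tfrac32\sn^2x \]
has spectrum $[\frac34,1]\cup[\frac74,\infty)$; see \cite[Chapter 7]{MW}. Its Bloch functions at the lower edges $\frac34$ and $\frac74$ are $f_0\propto\dn$ and $f_1\propto\sn$. We take them real and of mean square one. They satisfy $f_j(x+L)=(-1)^jf_j(x)$. The function $f_0$ has no zeros, and $f_1(0)=0$.

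Continue them analytically to normalized Bloch functions $f_j(x;\xi)$ such that
\[ f_j(x+L;\xi)=(-1)^je^{iL\xi}f_j(x;\xi),\qquad f_j(x;-\xi)=\overline{f_j(x;\xi)} . \]
Their energies exceed the edge values by $a_j\xi^2+O(\xi^4)$, with $a_j>0$.

The functions $g_j=-i\partial_\xi f_j(\cdot;0)$ are real. They solve the same differential equations as the $f_j$, and $g_j(x+L)=(-1)^j(g_j(x)+Lf_j(x))$. In particular $g_1$ is not a multiple of $f_1$. Since $f_1(0)=0$, this forces
\begin{equation}\label{g1}
g_1(0)\ne0 .
\end{equation}

Let $Q_0(x)=\frac32\sn^2x_1+\frac32\sn^2x_2$, regarded as periodic with respect to $\Gamma=(2L\ZZ)^2$. Then
\[ \spec(-\Delta+Q_0)=[\tfrac32,2]\cup[\tfrac52,\infty). \]
The edge $E_*=\frac52$ arises only as $\frac34+\frac74$ and $\frac74+\frac34$. For the lattice $\Gamma$ it is therefore reached only at $k=0$, with multiplicity two. The corresponding Bloch functions are
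\[ u_1(x;\xi)=f_0(x_1;\xi_1)f_1(x_2;\xi_2),\qquad u_2(x;\xi)=f_1(x_1;\xi_1)f_0(x_2;\xi_2). \]
In this basis the matrix $M$ is exactly diagonal, and
\begin{equation}\label{M0}
M(\xi)=\diag\big(a_0\xi_1^2+a_1\xi_2^2,\ a_1\xi_1^2+a_0\xi_2^2\big)+O(|\xi|^4).
\end{equation}

\subsection{Coupling the two bands}

Write $u_j=u_j(\cdot;0)$, and consider the four functions
\[ u_1^2,\qquad u_2^2,\qquad u_1u_2,\qquad \zeta=\partial_{\xi_1}\im\big(\overline{u_1(x;\xi)}\,u_2(x;\xi)\big)\big|_{\xi=0}=(f_0g_1-g_0f_1)(x_1)\,(f_0f_1)(x_2). \]
They are real-analytic and $\Gamma$-periodic. They are also linearly independent. Indeed, the shift $x_1\mapsto x_1+L$ fixes the first two and changes the sign of the last two. None of the four is zero. On the line $x_1=0$, the functions $u_2^2$ and $u_1u_2$ vanish identically, while $u_1^2$ and, by \eqref{g1}, $\zeta$ do not. Let $\mathcal V$ be their real span.

For small $V\in\mathcal V$ and small $\xi$, let $\Pi=\Pi(\xi,V)$ be the rank two spectral projection of $(-i\nabla+\xi)^2+Q_0+V$ for the eigenvalues near $\frac52$. Let $p(\xi):\CC^2\to L^2(\TT)$ have columns $e^{-i\xi\cdot x}u_j(x;\xi)$. The columns of $\Pi p\,(p^*\Pi p)^{-1/2}$ form an orthonormal basis of the range of $\Pi$. Let $M(\xi,V)$ be the matrix of $(-i\nabla+\xi)^2+Q_0+V-\frac52$ in this basis.

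This matrix is analytic in $(\xi,V)$, and complex conjugation gives
\begin{equation}\label{real}
M(-\xi,V)=\overline{M(\xi,V)} .
\end{equation}
At $V=0$, the $V$-derivative of the basis is orthogonal to the range of $\Pi$. Hence the linear term of $M_{ab}(\xi,V)$ in $V$ is $\int_\TT V\,\overline{u_a(x;\xi)}\,u_b(x;\xi)$. Define $\Phi:\mathcal V\to\RR^4$ near $0$ by
\[ \Phi(V)=\big(M_{11}(0,V),\ M_{22}(0,V),\ M_{12}(0,V),\ \partial_{\xi_1}\im M_{12}(0,V)\big). \]
Then $\Phi(0)=0$, and $d\Phi(0)$ is the Gram matrix of our four functions. So $\Phi$ is a local diffeomorphism.

For small $(\lambda,\tau)$, take $V=\Phi^{-1}(0,\lambda,0,\tau)$. By \eqref{real},
\[ M_{11}=\xi\cdot\mathsf A\xi+O(|\xi|^4),\qquad M_{22}=\lambda+O(|\xi|^2),\qquad M_{12}=i\,\ell\cdot\xi+O(|\xi|^2). \]
Here the symmetric matrix $\mathsf A$ and the vector $\ell\in\RR^2$ are analytic in $(\lambda,\tau)$. We have $\mathsf A(0,0)=\diag(a_0,a_1)$, $\ell(0,0)=0$ and $\ell_1=\tau$.

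By the implicit function theorem, the equation
\begin{equation}\label{tune}
\lambda=\ell\cdot\mathsf A^{-1}\ell
\end{equation}
has a solution $\lambda(\tau)$ with $\lambda(0)=0$. For small $\tau\ne0$ we have $\ell\ne0$, and so $\lambda(\tau)>0$. From now on $\lambda=\lambda(\tau)$.

\subsection{The perturbed edge}

By \eqref{real}, $D=\det M$ is even in $\xi$. Thus $D=D_2+D_4+O(|\xi|^6)$, uniformly in small $\tau$, where $D_j$ is homogeneous of degree $j$ and
\[ D_2(\xi)=\lambda\,\xi\cdot\mathsf A\xi-(\ell\cdot\xi)^2 . \]
For $\tau\ne0$, \eqref{tune} and the Cauchy--Schwarz inequality show that $D_2\ge0$, and that $D_2$ vanishes exactly on the line $\RR\mathsf A^{-1}\ell$.

At $\tau=0$, \eqref{M0} gives $D_4\ge c|\xi|^4$. By continuity this persists for small $\tau$, with a smaller $c$. Hence there is $r_0>0$, independent of small $\tau$, such that
\[ D(\xi)\ge D_2(\xi)+c|\xi|^4,\qquad M_{11}(\xi)\ge c|\xi|^2\qquad\text{for }|\xi|\le r_0 . \]
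So $M(\xi)>0$ for $0<|\xi|\le r_0$, while $M(0)=\diag(0,\lambda)$.

At $V=0$, the other eigenvalues for $|k|\le r_0$, and all eigenvalues for the remaining $k$, stay a positive distance from $\frac52$. This remains true for small $V$. Fix a small $\tau\neq0$ and set $Q=Q_0+V$. Then $\frac52$ is the upper endpoint of a finite gap of $-\Delta+Q$, and it is reached only at $k=0$, as a simple eigenvalue.

The larger eigenvalue of $M(\xi)$ tends to $\lambda>0$ as $\xi\to0$. The smaller one is therefore $(1+o(1))D(\xi)/\lambda$. Choose orthonormal coordinates $(s,t)$ in which $D_2$ is a positive multiple of $s^2$. Then $D_4$ is a positive multiple of $t^4$ plus $O(|s||\xi|^3)$. Both $|s||\xi|^3$ and $|\xi|^6$ are $o(s^2+t^4)$, which proves \eqref{quartic}.

\subsection{Conclusion of the proof}

Apply Section~\ref{sec:back} to this $Q$. Now $N=1$, and $M$ denotes the scalar function $as^2+bt^4+o(s^2+t^4)$. Rescale $s$ by $\delta^{1/2}$ and $t$ by $\delta^{1/4}$ in \eqref{I}. Dominated convergence gives $\delta^{1/4}I(\delta)\to C_*$. By Lemma~\ref{lem:split}(a) and \eqref{mu},
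\[ \mu_1(E)=(1+o(1))\,C_*\,\delta^{-1/4}\int W|u_*|^2 . \]

Let $\rho>4$, and let $f\in L^2$ be a unit vector orthogonal to $W^{1/2}u_*$. Then $U(0)^*Z^*f=0$, so $|U(\xi)^*Z^*f|\le C|\xi|$ by \eqref{taylor}. From \eqref{bloch},
\[ \langle f,\mathcal K(E)f\rangle\le C+C\int_{|\xi|<r}\frac{s^2+t^2}{s^2+t^4}\,ds\,dt\le C, \]
where we used $\int_\RR t^2(s^2+t^4)^{-1}ds=\pi$. Thus $\mu_2$ is bounded and $N_*=1$. Theorem~\ref{thm:all}(2) gives exactly one eigenvalue in the gap. The relation $\e^2\mu_1(E^\e)\to1$ gives the stated limit. \qed

\appendix

\section{Proof of Corollary~\ref{cor}}

Let $\chi\in C_c^\infty(-1,1)$ be even and equal to $1$ near $0$. Split $q_\e=q^{\rm lo}+q^{\rm hi}$, where $q^{\rm lo}=\chi(-i\e\partial_x)q_\e$, and split $\phi_\e$ in the same way. Then
\[ \phi^{\rm hi}=\e^2m_\e(-i\e\partial_x)q_\e,\qquad m_\e(\eta)=\frac{1-\chi(\eta)}{\e^2+\eta^2}. \]
The symbols $\chi$, $m_\e$ and $\eta m_\e$ are bounded in $H^6(\RR)$. Their inverse Fourier transforms are thus bounded in $L^1(\jx^5dx)$, and the corresponding multipliers preserve the bound $C\jx^{-5}$. Hence
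\[ |\phi^{\rm hi}|+|\partial_x\phi^{\rm hi}|^2\le C\e^2\jx^{-5},\qquad |q^{\rm lo}|\le C\jx^{-5}. \]
We also have $\|q^{\rm lo}\|_{L^2}\le C\e^6$, and so
\[ |\phi^{\rm lo}|+|\partial_x\phi^{\rm lo}|\le C\min\{\e^6,\jx^{-5}\}\le C\e^2\jx^{-10/3}. \]
This is (H1) with $\rho=10/3>3$.

Splitting the integral at $|x|=1/\e$ gives $\int|q^{\rm lo}|\le C\e^4$. Since $|u_*|^2\in W^{4,\infty}$, Taylor's formula gives $(1-\chi(-i\e\partial_x))|u_*|^2=O(\e^4)$ in $L^\infty$. Therefore $\int q_\e|u_*|^2=O(\e^4)$, and $b_\e=\e^2B+O(\e^{2+\sigma})$. Now apply Theorem~\ref{thm:1d} with $\gamma=1$. \qed

\section{Proof of Theorem~\ref{thm:intro}}\label{app:two}

Fix any $\rho>d$. Put $e_j=e^{i\omega_j\cdot x/\e}$ and
\[ h_j=\frac{\e^2q_j}{|\omega_j|^2}+\frac{2i\e^3\,\omega_j\cdot\nabla q_j}{|\omega_j|^4},\qquad r_j=\frac{4\e^2(\omega_j\cdot\nabla)^2q_j}{|\omega_j|^4}+(1-\Delta)h_j . \]
Direct differentiation gives $(1-\Delta)(h_je_j)=(q_j+r_j)e_j$. Hence
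\begin{equation}\label{phi}
\phi_\e=\sum_jh_je_j-(1-\Delta)^{-1}\sum_jr_je_j,\qquad \|r_j\|_{\rho,m}\le C\e^2\|q_j\|_{\rho,m+3}.
\end{equation}
The kernel of $(1-\Delta)^{-1}$ and its gradient are integrable against $\jx^\rho$. It follows that
\begin{equation}\label{phi2}
|\phi_\e|\le C\e^2w\sum_j\|q_j\|_{\rho,3},\qquad \nabla\phi_\e=i\e\sum_j\frac{\omega_j}{|\omega_j|^2}\,q_je_j+O(\e^2w).
\end{equation}
This proves (H1).

The Riemann--Lebesgue lemma and dominated convergence give $\e^{-2}|\nabla\phi_\e|^2\to W$, with $W$ as in \eqref{W}. Three integrations by parts give $\int q_\e\chi=O(\e^3)$ for every Schwartz function $\chi$. So $\e^{-2}\phi_\e\to0$, and (H2) holds. Up to this point we have used only $Q\in L^\infty$ and three derivatives of the $q_j$.

Suppose now that $N=1$ and $Q\in W^{2,\infty}$. Apply the first bound in \eqref{phi2} with $r_j$ in place of $q_j$. Then \eqref{phi} becomes $\phi_\e=\sum_jh_je_j+O(\e^4w)$, and
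\[ \int q_\e\phi_\e|u_*|^2=\sum_{j,l}\int\overline{q_l}\,h_j\,|u_*|^2\,e_j\overline{e_l}+O(\e^4). \]
The terms with $j\ne l$ sum to $O(\e^4)$, by two integrations by parts. The terms with $j=l$ sum to $\e^2B+\e^3B_1$; their imaginary parts cancel between $j$ and $-j$. Since $u_*\in H^4_{\rm loc}$, four integrations by parts give $\int q_\e|u_*|^2=O(\e^4)$. Thus
\[ \mathsf B_\e=\e^2B+\e^3B_1+O(\e^4). \]
The first assertion of Theorem~\ref{thm:intro} now follows from Theorem~\ref{thm:all}. Part 1 follows from Theorem~\ref{thm:1d}, parts 2 and 3 from Theorem~\ref{thm:2d} with $\alpha=\alpha_1$, and part 4 from Theorem~\ref{thm:ex}. \qed

\end{document}
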